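# ON THE OPTIMAL DIVIDEND PROBLEM FOR A GENERAL MULTIDIMENSIONAL RISK PROCESS

Claude

*Autonomous unpublished manuscript*

We give a constructive solution of de Finetti's dividend problem for a company with $n$ lines of business whose joint surplus is a semimartingale, subject only to integrability conditions. Dividend barriers are built forward in time by balancing the cost of holding reserves against the expected cost of ruin. As the dividend dates become dense, $k$ passes of this procedure lose at most $(1-4^{-k}\binom{2k}{k})^{-1}$ times as much as the optimum, relative to an explicit benchmark, for every process and in every dimension. This yields a formula for the value, an optimal strategy in the absence of predictable jumps, an exact duality with static one-line ruin problems, and an algorithm whose cost is polynomial in $n$ for each fixed accuracy. For Lévy processes we also show that constant barriers lose at most $e/(e-1)$ times as much as the optimum.

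**1. Introduction.** A standard model for an insurance company with $n$ lines of business is

$$(1.1)\qquad X^i_t=x_i+p_it-\sum_{l=1}^{N_t}\xi^i_l,\qquad i=1,\dots,n,$$

where $x_i\ge0$ and $p_i\ge0$ are the initial capital and premium rate of line $i$, the process $N$ counts the claims, and $\xi^i_l\ge0$ is the part of claim $l$ borne by line $i$. De Finetti [8] proposed to value a company by the largest expected discounted amount of dividends that it can pay before ruin. For one line with compound Poisson claims, Gerber [10] and Azcue and Muler [4] showed that a band strategy is optimal. Avram, Palmowski and Pistorius [2] valued barrier strategies for spectrally negative Lévy processes and gave a criterion for their optimality. Loeffen [15] and Loeffen and Renaud [16] found sufficient conditions on the Lévy measure, and strategies with several bands were analyzed in [3]. Miao [18] studies barrier optimality in renewal models.

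These methods need a Markov state of very low dimension. Problems with two lines were considered by Czarna and Palmowski [7], Albrecher, Azcue and Muler [1] and Azcue, Muler and Palmowski [6]. For $n$ compound Poisson lines, Azcue and Muler [5] characterize the value as a smallest viscosity supersolution and approximate it on an $n$-dimensional grid, whose size is exponential in $n$. Sparse sampling [13] avoids a grid, but it enumerates the actions, here exponentially many, and its cost is exponential in the number of periods. We know of no earlier construction whose accuracy is guaranteed uniformly in the dimension and in the law of the surplus.

Here we give such a construction, without dynamic programming. The starting point is that the loss of a strategy can be written as a *sum* of holding costs plus a *maximum* of ruin costs. Each term involves one line, one date and the uncontrolled surplus only. Although the dividend problem is not convex, we show that every problem of this form is solved by repeating one scalar balancing step, at a universal rate.

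The method draws on ideas from other fields. Balancing marginal costs to obtain a factor 2 is due to Levi, Pál, Roundy and Shmoys [14] in inventory theory. Our repeated passes are modeled on Kapralov's algorithm for bipartite matching [12], which has the same order of convergence; see Wang and Wong [20] for the dual covering problem. Goldberg and Chen [11] showed that boundedly many nested conditional expectations solve optimal stopping problems to fixed accuracy. No result of these papers is used below.

Section 2 sets up the problem. Section 3 reduces it to a choice of adapted barriers, and Section 4 constructs these barriers. Section 5 contains the results on the value, the optimal strategy, their computation, and constant barriers for Lévy processes. Section 6 gives two examples.

**2. Problem setting.** Let $X=(X^1,\dots,X^n)$ be a semimartingale with $X_0=x\in[0,\infty)^n$, on a space $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbf P)$ satisfying the usual conditions. We write $|\cdot|$ for the $\ell^1$-norm and fix $q>0$ and $\delta\in[0,\infty]$.

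A strategy $\pi=(L,\tau)$ consists of a stopping time $\tau$, at which the company is wound up, and cumulative dividend processes $L^i$. These are adapted, nondecreasing and left-continuous, with $L^i_0=0$ and

$$(2.1)\qquad U^i_t:=X^i_t-L^i_t\ge0\quad\text{for }t<\tau,\qquad L^i_t=\infty\quad\text{for }t>\tau .$$

The first condition says that the company is wound up no later than the first ruin of a line. The second is a convention. At time $\tau$ the shareholders receive the reserves of the solvent lines and cover the deficit of each other line up to the amount $\delta$:

$$(2.2)\qquad v_\pi=\sum_{i=1}^n\mathbf E\left[\int_{[0,\tau)}e^{-qt}\,dL^i_t+e^{-q\tau}\bigl(U^i_\tau\vee(-\delta)\bigr)\right],\qquad v_*=\sup_\pi v_\pi .$$

The terminal term is zero if $\tau=\infty$. For $n=1$ and $\delta=0$ this is the classical problem of [8, 2], since winding up is no better than paying out everything and waiting for ruin. The choice $\delta=\infty$ gives the payoff of Dickson and Waters [9]. For continuous $X$ we obtain the usual problem of dividends until exit from the orthant. We do not treat the variant in which the solvent lines forfeit their reserves when another line is ruined by a jump.

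Let $c^i_t=(X^i_{t-}-X^i_t-\delta)^+$. We assume that

$$(2.3)\qquad \mathbf E\left[\int_0^\infty e^{-qt}\sup_{s\le t}|X_s|\,dt+\sum_i\sum_{t>0}e^{-qt}c^i_t\right]<\infty .$$

Define the discounted income

$$Y_t=\sum_i\left(\int_0^te^{-qs}\,dX^i_s+\sum_{0<s\le t}e^{-qs}c^i_s\right).$$

We also assume that $Y-A+C$ is a uniformly integrable martingale for some adapted, right-continuous, nondecreasing processes $A$ and $C$, with $A_0=C_0=0$ and $\mathbf E[A_\infty+C_\infty]<\infty$. Any such pair may be used. The *benchmark* $B$ and the *losses* are

$$(2.4)\qquad B=|x|+\mathbf E[A_\infty],\qquad \ell_\pi=B-v_\pi,\qquad \ell_*=B-v_* .$$

Taking $\tau=0$ shows that $\ell_*\le\mathbf E[A_\infty]$.

Two cases are of particular interest. If $\delta=\infty$ and the total surplus is a submartingale, we take $C=0$. Then $B$ is the value of a company that holds no reserves and is never ruined, and $\ell_*$ is the cost of the solvency constraint. If $\delta=0$ and $X$ is given by (1.1), with arbitrarily dependent claims and arrival times, we take $A=Y$ and $C=0$. Then $B=|x|+|p|/q$, and the loss includes the claims paid.

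For $\delta=0$, condition (2.3) excludes negative jumps of unbounded variation. That case is reached by letting $\delta\downarrow0$, because replacing $0$ by $\delta$ changes every $v_\pi$ by at most $n\delta$.

**3. Adapted barrier strategies.**

3.1. *Preliminaries.* For a function $l$ with values in $[0,\infty]$, define the holding cost

$$\mathcal H^i(l)=q\int_0^\infty e^{-qt}(X^i_t-l_t)^+dt+\sum_{t>0}e^{-qt}\bigl(c^i_t\wedge(X^i_{t-}-l_t)^+\bigr).$$

It consists of the interest lost on reserves and of the reserves absorbed by claims for which the shareholders are not liable.

LEMMA 1. *For every strategy $\pi=(L,\tau)$,*

$$(3.1)\qquad \ell_\pi=\mathbf E\left[\sum_i\mathcal H^i(L^i)+C_\tau+A_\infty-A_\tau\right].$$

PROOF. Drop the index $i$. Integration by parts, with (2.3) when $\tau=\infty$, gives

$$\int_{[0,\tau)}e^{-qt}dL_t+e^{-q\tau}U_\tau=x+\int_0^\tau e^{-qt}dX_t-q\int_0^\tau e^{-qt}U_t\,dt .$$

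For $0<t\le\tau$ we have $u_t:=X_{t-}-L_t\ge0$, and so $(-\delta-U_t)^+=c_t-c_t\wedge u_t$. This vanishes for $t<\tau$. Therefore

$$e^{-q\tau}\bigl(U_\tau\vee(-\delta)-U_\tau\bigr)=\sum_{0<t\le\tau}e^{-qt}(c_t-c_t\wedge u_t).$$

Adding the two identities and summing over the lines gives $v_\pi=|x|+\mathbf E[Y_\tau-\sum_i\mathcal H^i(L^i)]$. Finally $\mathbf E[Y_\tau]=\mathbf E[A_\tau-C_\tau]$. □

3.2. *Barriers.* Fix a grid $G=\{0=t_0<\dots<t_m=T\}$. A *slot* is a pair $r=(j,i)$ consisting of a date $0\le j<m$ and a line $i$. We number the slots $1,\dots,R$ lexicographically, with $R=nm$, and write $\mathbf E_r=\mathbf E[\,\cdot\,|\mathcal F_{t_j}]$.

A barrier for slot $r$ is either a number $\beta\in[0,(X^i_{t_j})^+]$ or the symbol $\dagger$, which means "wind up" and counts as smaller than every number. For numerical $\beta$, let $X^{r,\beta}_t=\beta+X^i_t-X^i_{t_j}$ be the uncontrolled surplus started from $\beta$ at time $t_j$, and set

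$$\sigma_r(\beta)=T\wedge\inf\{t\ge t_j:X^{r,\beta}_t<0\},$$

$$H_r(\beta)=q\int_{t_j}^{t_{j+1}}e^{-qt}(X^{r,\beta}_t)^+dt+\sum_{t_j<t\le t_{j+1}}e^{-qt}\bigl(c^i_t\wedge(X^{r,\beta}_{t-})^+\bigr)+\frac{C_{t_{j+1}}-C_{t_j}}n .$$

Put $\sigma_r(\dagger)=t_j$ and $H_r(\dagger)=0$. In both cases the ruin cost is $Z_r(\beta)=A_\infty-A_{\sigma_r(\beta)}$.

A family $\beta=(\beta_r)$ is *adapted* if each $\beta_{(j,i)}$ is $\mathcal F_{t_j}$-measurable. It defines the strategy $\pi(\beta)$ that pays out the excess over the barrier at each date:

$$\tau=\min_r\sigma_r(\beta_r),\qquad L^i_t=\max_{j:\,t_j<t}\bigl(X^i_{t_j}-\beta_{(j,i)}\bigr),\quad0<t\le\tau .$$

The term $j=0$ is nonnegative, and (2.1) holds by the definition of $\tau$. Set

$$(3.2)\qquad J(\beta)=\mathbf E\left[\sum_rH_r(\beta_r)+\max_rZ_r(\beta_r)\right],\qquad \ell_G=\inf_{\beta\text{ adapted}}J(\beta).$$

No constraint links the different slots in (3.2). Call a sequence of grids *exhaustive* if the mesh tends to $0$ and $T\to\infty$.

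PROPOSITION 1. (i) *For every adapted $\beta$ we have $\ell_{\pi(\beta)}\le J(\beta)$. In particular $\ell_*\le\ell_G$.*

(ii) *Along every exhaustive sequence, $\ell_G\to\ell_*$.*

PROOF. (i) If $t_j<\tau$, all barriers of date $j$ are numerical, and $L^i_t\ge X^i_{t_j}-\beta_{(j,i)}$ on $(t_j,t_{j+1}]$. Hence $\sum_i\mathcal H^i(L^i)+C_\tau\le\sum_rH_r(\beta_r)$. Also $A_\infty-A_\tau=\max_rZ_r(\beta_r)$. Now apply Lemma 1.

(ii) Given $\pi=(L,\tau)$, take $\beta_{(j,i)}=U^i_{t_j}$ if $t_j<\tau$, and $\beta_{(j,i)}=\dagger$ otherwise. Then $\sigma_r(\beta_r)\ge\tau\wedge T$ for every $r$. Let $L^G_t=L_{t_j}$ if $t\in(t_j,t_{j+1}]$ and $t_j<\tau$, and let $L^G_t=\infty$ for all other $t>0$. Let $\bar\tau$ be the first grid point not smaller than $\tau\wedge T$. Then

$$(3.3)\qquad \ell_G\le J(\beta)\le\mathbf E\left[\sum_i\mathcal H^i(L^{G,i})+C_{\bar\tau}+A_\infty-A_{\tau\wedge T}\right].$$

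Along an exhaustive sequence, $L^G_t\to L_t$ for every $t>0$ by left-continuity, and $C_{\bar\tau}\to C_\tau$ by right-continuity. By (2.3) and dominated convergence, the right-hand side tends to $\ell_\pi$. Since $\pi$ is arbitrary, the claim follows from (i). □

3.3. *Budgets.* We now parametrize a barrier by its expected holding cost. Conditional expectations that depend on a parameter are always computed with a regular conditional distribution.

The function $h_r(\beta)=\mathbf E_r[H_r(\beta)]$ is nondecreasing, and it is continuous on the numerical barriers. For $y\ge0$ let $\beta_r(y)$ be the largest barrier with $h_r(\beta)\le y$, and put

$$z_r(y)=Z_r(\beta_r(y)).$$

The maps $\beta_r(\cdot)$, $\sigma_r(\cdot)$ and $A$ are nondecreasing and right-continuous. So $z_r$ is nonincreasing and right-continuous, with values in $[0,A_\infty]$.

A *budget* is a family $y=(y_r)$ of nonnegative random variables, with $y_{(j,i)}$ measurable with respect to $\mathcal F_{t_j}$. Let $\pi[y]$ be the strategy with barriers $\beta_r(y_r)$, and set

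$$I(y)=\mathbf E\left[\sum_ry_r+\max_rz_r(y_r)\right].$$

Since $h_r(\beta_r(y))\le y$ and $\beta_r(h_r(\beta))\ge\beta$, we have

$$(3.4)\qquad \ell_{\pi[y]}\le I(y),\qquad \ell_G=\inf_yI(y).$$

**4. Balancing barriers.**

4.1. *The balancing step.* Fix a slot $r=(j,i)$, an $\mathcal F_{t_j}$-measurable $y_0\ge0$, and a random variable $K$ with $0\le K\le A_\infty$. The variable $K$ may depend on the future; it represents the ruin cost already accounted for. The function

$$f(y)=\mathbf E_r[(z_r(y)-K)^+]$$

is nonincreasing and right-continuous, so we can define

$$(4.1)\qquad y_1=\min\{y\ge y_0:\ y-y_0\ge f(y)\}.$$

If $y_1>y_0$, then $f(y_1)\le y_1-y_0\le f(y_1-)$, and we let $\theta$ be the least number in $[0,1]$ with $(1-\theta)f(y_1)+\theta f(y_1-)=y_1-y_0$. If $y_1=y_0$, then $f(y_1)=0$, and we let $\theta=0$. Put

$$(4.2)\qquad K'=K+(1-\theta)\bigl(z_r(y_1)-K\bigr)^++\theta\bigl(z_r(y_1-)-K\bigr)^+,$$

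omitting the last term when $\theta=0$. We write $(y_1,K')=\mathcal B_r(y_0,K)$.

LEMMA 2. *The variable $y_1$ is $\mathcal F_{t_j}$-measurable, and:*

(i) $\mathbf E_r[K'-K]=y_1-y_0$;

(ii) $K\vee z_r(y_1)\le K'\le A_\infty$;

(iii) $K'\le K\vee z_r(y)$ *whenever* $0\le y<y_1$.

PROOF. Both $y_1$ and $\theta$ are determined by $y_0$ and $f$, and (i) is the definition of $\theta$. The variable $K'$ is a convex combination of $K\vee z_r(y_1)$ and $K\vee z_r(y_1-)$. As $z_r$ is nonincreasing, (ii) and (iii) follow. □

REMARK. Apply this step to the slots in turn, always with $y_0=0$, starting from $K=0$. If the jumps of $f$ play no role, $K$ is the income that will be lost through ruin if no further dividend is paid. Each line then pays until the expected cost of holding its remaining reserve for one period equals the expected ruin cost that the payment has added.

4.2. *Repeated balancing.* Fix $k\ge1$. We make $k$ passes through the slots, indexed by $a$, and keep $k$ accounts of ruin costs, indexed by $b$. In the lexicographic order of $(a,r,b)$, define

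$$(4.3)\qquad (y^{a,b}_r,K^{a,b}_r)=\mathcal B_r\bigl(y^{a,b-1}_r,K^{a,b}_{r-1}\bigr),\qquad1\le a,b\le k,\quad1\le r\le R,$$

where $y^{a,0}_r=0$, $K^{1,b}_0=0$, and $K^{a,b}_0=K^{a-1,b}_R$ for $a\ge2$. Thus the budgets start afresh in each pass, while the accounts are carried over.

Each $y^{a,b}$ is a budget. Let $\pi_{k,G}=\pi[y^{a,b}]$ for a pair $(a,b)$ that minimizes $I(y^{a,b})$. Set

$$\kappa_{k,G}=\frac1k\sum_{b=1}^k\mathbf E[K^{k,b}_R],\qquad \gamma_k=4^{-k}\binom{2k}k .$$

Recall that $\gamma_k\le\gamma_1=1/2$ and $\gamma_k\le(3k)^{-1/2}$.

An *allocation* is a family of jointly measurable random functions $\alpha_r(u)\ge0$, $u>0$, with $\sum_r\alpha_r(u)\le1$. It shares each unit of future income among the slots. Its value is

$$D(\alpha)=\sum_r\ \inf_{y_r}\mathbf E\left[y_r+\int_0^{z_r(y_r)}\alpha_r(u)\,du\right],$$

where $y_{(j,i)}\ge0$ is $\mathcal F_{t_j}$-measurable. Each term is a static problem: one chooses the capital of one uncontrolled line at one date, weighing its cost against a penalty at ruin.

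THEOREM 1. *For every grid $G$ the following hold:*

(i) $(1-\gamma_k)\,\ell_{\pi_{k,G}}\le\kappa_{k,G}\le\ell_G$ *for every $k\ge1$.*

(ii) $\ell_G=\sup_\alpha D(\alpha)$.

The proof rests on two propositions. For $0\le a,b\le k$ put

$$M(a,b)=\sum_{a'=1}^a\sum_r\mathbf E[y^{a',b}_r],$$

so that $M(0,b)=M(a,0)=0$. By this definition and Lemma 2(i),

$$(4.4)\qquad M(a,b)-M(a-1,b)=\sum_r\mathbf E[y^{a,b}_r],\qquad M(a,b)-M(a,b-1)=\mathbf E[K^{a,b}_R].$$

In particular $\kappa_{k,G}=M(k,k)/k$.

PROPOSITION 2. *Every allocation satisfies $D(\alpha)\le\ell_G$, and some allocation satisfies $D(\alpha)\ge M(k,k)/k$.*

PROOF. The first claim follows from (3.4) and the inequality $\sum_r\int_0^{z_r(y_r)}\alpha_r(u)\,du\le\max_rz_r(y_r)$. For the second, take

$$\alpha_r(u)=\frac1k\sum_{a,b=1}^k\mathbf 1\{K^{a,b}_{r-1}<u\le K^{a,b}_r\}.$$

For fixed $b$, the intervals belonging to different pairs $(a,r)$ are disjoint, so this is an allocation.

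Let $y_r\ge0$ be $\mathcal F_{t_j}$-measurable. Since $y^{a,b}_r$ is nondecreasing in $b$,

$$(4.5)\qquad y^{a,k}_r\le y_r+\sum_{b=1}^k\bigl(y^{a,b}_r-y^{a,b-1}_r\bigr)\mathbf 1\{y^{a,b}_r>y_r\}.$$

The indicators are $\mathcal F_{t_j}$-measurable. By Lemma 2(i), after taking expectations we may replace $y^{a,b}_r-y^{a,b-1}_r$ by $K^{a,b}_r-K^{a,b}_{r-1}$. By Lemma 2(iii), on $\{y^{a,b}_r>y_r\}$ the interval $(K^{a,b}_{r-1},K^{a,b}_r]$ is contained in $(0,z_r(y_r)]$. Averaging over $a$ therefore gives

$$\frac1k\sum_a\mathbf E[y^{a,k}_r]\le\mathbf E\left[y_r+\int_0^{z_r(y_r)}\alpha_r(u)\,du\right].$$

Take the infimum over $y_r$ and sum over $r$. □

PROPOSITION 3. *The numbers*

$$w_{ab}=\frac{1}{2k(1-\gamma_k)}\binom{2k-a-b}{k-a}2^{-(2k-a-b)},\qquad1\le a,b\le k,$$

*sum to one, and*

$$\sum_{a,b}w_{ab}\,I(y^{a,b})\le\frac{M(k,k)}{k(1-\gamma_k)}.$$

PROOF. By Lemma 2(ii), $\max_rz_r(y^{a,b}_r)\le K^{a,b}_R$. With (4.4) this gives

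$$(4.6)\qquad M(a,b)\ge\tfrac12I(y^{a,b})+\tfrac12M(a-1,b)+\tfrac12M(a,b-1).$$

Consider a walk from $(k,k)$ that at each step lowers one coordinate by one, chosen by a fair coin. Let $\rho$ be the number of steps until a coordinate vanishes. The walk visits $(a,b)$ with probability $2k(1-\gamma_k)w_{ab}$. Iterating (4.6) up to time $\rho$ proves the inequality.

The visiting probabilities sum to $\mathbf E[\rho]$. The difference $S$ of the two coordinates is a simple random walk, and $|S_\rho|=2k-\rho$. Its sign cannot be reversed in the next $2k-\rho$ steps. Hence $\mathbf E|S_\rho|=\mathbf E|S_{2k}|=2k\gamma_k$, and $\mathbf E[\rho]=2k(1-\gamma_k)$. □

PROOF OF THEOREM 1. By (3.4), both $\ell_{\pi_{k,G}}$ and $\ell_G$ are at most $\min_{a,b}I(y^{a,b})$. By Propositions 2 and 3,

$$(1-\gamma_k)\min_{a,b}I(y^{a,b})\le\kappa_{k,G}\le\sup_\alpha D(\alpha)\le\ell_G .$$

This proves (i), and (ii) follows on letting $k\to\infty$. □

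**5. Optimal dividend strategies.** We return to the continuous-time problem (2.2). The results are stated first and proved in Section 5.4.

5.1. *General risk processes.* Under the assumptions of Section 2, the recursion (4.3) solves the problem in the following sense.

THEOREM 2. (i) *For each $k$, along every exhaustive sequence of grids,*

$$\limsup_G\,(v_*-v_{\pi_{k,G}})\le\frac{\gamma_k}{1-\gamma_k}\,(B-v_*).$$

*In particular, a single pass loses in the limit at most $2\ell_*$.*

(ii) *If $(G_k)$ is exhaustive and $\pi_k=\pi_{k,G_k}$, then*

$$v_*=\lim_{k\to\infty}v_{\pi_k}=B-\lim_{k\to\infty}\kappa_{k,G_k}.$$

(iii) *Suppose that $X$ is quasi-left-continuous and $C$ is continuous. Write $\pi_k=(L^{(k)},\tau_k)$ and pass to a subsequence along which $\sum_k(v_*-v_{\pi_k})<\infty$. Then an optimal strategy is given by $L^*_0=0$ and*

$$L^*_t=\lim_{s\uparrow t}\,\limsup_kL^{(k)}_s\quad(t>0),\qquad\tau^*=\liminf_k\tau_k .$$

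REMARK. In model (1.1) with $\delta=0$, the error in (i) is at most $2(3k)^{-1/2}$ times the present value $|p|/q$ of the premiums. This covers renewal, Cox and self-exciting arrivals, unobserved parameters, and any dependence between lines.

5.2. *Computation.* Backward induction nests one conditional expectation for each date. The recursion (4.3) needs one level of nesting for each pass, and the number of passes depends only on the accuracy. This has the following consequence.

Suppose that the filtration is generated by a càdlàg scenario process that determines $X$ and $A$. A *simulator* takes a scenario up to a time $t$ and returns an independent sample of its continuation, with the conditional law given $\mathcal F_t$. No Markov property is assumed.

THEOREM 3. *Let $X$ be given by (1.1), where $N$ has a stochastic intensity bounded by $\lambda$. Suppose that $Y$ is a submartingale, which is automatic if $\delta=0$. Let $A$ be its compensator, $C=0$ and $\Lambda=|x|+|p|/q$. For all $k\ge1$ and $\varepsilon\in(0,1)$ there is a randomized barrier strategy $\pi$ with*

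$$\ell_\pi\le\frac{\ell_*}{1-\gamma_k}+\varepsilon\Lambda$$

*whose execution takes at most*

$$\bigl(2kn(1+\lambda/q)/\varepsilon\bigr)^{c_0k}$$

*calls of the simulator and solutions of monotone equations in one real variable. Here $c_0$ is an absolute constant. For $k=\lceil2\varepsilon^{-2}\rceil$ this gives $v_\pi\ge v_*-2\varepsilon\Lambda$.*

For fixed accuracy the cost is therefore polynomial in $n$ and $\lambda/q$. The degree is large when $k$ is, and we make no claim of practical efficiency in that range.

5.3. *Lévy processes and constant barriers.* Constant barriers need not be optimal even for one line [4]. We show that for Lévy processes they are never far from optimal, whatever the dimension and the signs of the jumps.

Let $X$ be an $\{\mathcal F_t\}$-Lévy process with Lévy measure $\nu$, satisfying (2.3), and put

$$\mu=\sum_i\left(\mathbf E[X^i_1]-x_i+\int(-\xi_i-\delta)^+\nu(d\xi)\right).$$

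If $\mu\le0$, Lemma 1 with $A=0$ shows that it is optimal to wind up at once. So let $\mu>0$, and take $A_t=\mu(1-e^{-qt})/q$ and $C=0$.

For $d\in[0,\infty)^n$, the constant barrier strategy $\pi_d$ pays $L^i_t=(\sup_{s<t}X^i_s-d_i)^+$ until the first ruin time $\tau_d$ of a line. Define

$$g_i(u)=u+\frac1q\int\bigl((-\xi_i-\delta)^+\wedge u\bigr)\nu(d\xi),\qquad Q(d)=\sum_ig_i(d_i)+\frac\mu q\,\mathbf E[e^{-q\tau_d}].$$

THEOREM 4. *For every such Lévy process, every $n$ and every initial capital,*

$$\ell_*\le\inf_d\ell_{\pi_d}\le\inf_dQ(d)\le\frac e{e-1}\,\ell_* .$$

REMARK. Suppose that $\delta=\infty$ and that the negative parts of each jump add up to at most $\bar\xi<\mu/q$. Passing to the classical payoff $\delta=0$ raises $v_\pi$ by at most $\bar\xi\,\mathbf E[e^{-q\tau}]\le(q\bar\xi/\mu)\ell_\pi$. Hence the loss ratios $(1-\gamma_k)^{-1}$ and $e/(e-1)$ also hold for the classical payoff against the benchmark of the case $\delta=\infty$, after multiplication by $(1-q\bar\xi/\mu)^{-1}$.

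5.4. *Proofs of Theorems 2, 3 and 4.*

PROOF OF THEOREM 2. Parts (i) and (ii) follow from Theorem 1(i), Proposition 1(ii) and the inequality $\ell_{\pi_{k,G}}\ge\ell_*$.

(iii) If $\pi=(L,\tau)$ and $\pi'=(L',\tau')$ satisfy (2.1), so do

$$\pi\vee\pi'=(L\vee L',\tau\wedge\tau')\qquad\text{and}\qquad\pi\wedge\pi'=(L\wedge L',\tau\vee\tau').$$

Each integrand and summand in (3.1) depends on just one of the numbers $L^i_t$ or $\tau$. Therefore $\ell_{\pi\vee\pi'}+\ell_{\pi\wedge\pi'}=\ell_\pi+\ell_{\pi'}$, and so

$$\ell_{\pi\vee\pi'}-\ell_*\le(\ell_\pi-\ell_*)+(\ell_{\pi'}-\ell_*).$$

A supremum of nondecreasing left-continuous functions is left-continuous, so $(\sup_{k\ge l}L^{(k)},\inf_{k\ge l}\tau_k)$ is a strategy. By induction, dominated convergence and the right-continuity of $A$ and $C$, its loss is at most $\ell_*+\sum_{k\ge l}(\ell_{\pi_k}-\ell_*)$.

Let $l\to\infty$ and put $\bar L=\limsup_kL^{(k)}$. Since $C$ is continuous and $A$ is nondecreasing,

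$$\mathbf E\left[\sum_i\mathcal H^i(\bar L^i)+C_{\tau^*}+A_\infty-A_{\tau^*}\right]\le\ell_* .$$

The pair $(\bar L,\tau^*)$ satisfies (2.1), and hence $(L^*,\tau^*)$ is a strategy. The set $\{\bar L^i\ne L^{*i}\}$ is predictable and has countable sections. By quasi-left-continuity, the compensator of $\sum_{s\le t}e^{-qs}c^i_s$ is continuous, so it does not charge this set. Thus $\mathcal H^i(\bar L^i)=\mathcal H^i(L^{*i})$ almost surely, and Lemma 1 shows that $(L^*,\tau^*)$ is optimal. □

For Theorem 3 we need two estimates.

LEMMA 3. *Under the assumptions of Theorem 3, the variables $H_r(\beta)$ and $Z_r(\beta)$ lie in $[0,\Lambda]$. If $G$ has mesh $\Delta$, then*

$$\ell_G\le\ell_*+\bigl((q+\lambda)\Delta+e^{-qT}\bigr)\Lambda .$$

PROOF. We have $dA_t\le|p|e^{-qt}dt$. This bounds $Z_r$ and gives $A_\infty-A_T\le e^{-qT}\Lambda$. The process $(X^{r,\beta})^+$ grows at rate at most $p_i$, and at a claim it falls by at least $c^i_t\wedge(X^{r,\beta}_{t-})^+$. Integration by parts gives $H_r(\beta)\le e^{-qt_j}(\beta+p_i/q)$. This is at most $\Lambda$, because $\beta\le x_i+p_it_j$.

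In (3.3), put $\tilde L^i_t=L^i_t\wedge(x_i+p_it)$ for $t\ge0$, and $\tilde L^i_t=0$ for $t<0$. Then $\mathcal H^i(\tilde L^i)=\mathcal H^i(L^i)$ and $L^{G,i}_t\ge\tilde L^i_{t-\Delta}$. As $\tilde L$ is predictable,

$$\begin{aligned}\mathbf E\bigl[\mathcal H^i(L^{G,i})-\mathcal H^i(L^i)\bigr]&\le\mathbf E\int_0^\infty e^{-qt}(\tilde L^i_t-\tilde L^i_{t-\Delta})(q\,dt+dN_t)\\&\le(q+\lambda)(1-e^{-q\Delta})\int_0^\infty e^{-qt}(x_i+p_it)\,dt .\end{aligned}$$

Summed over $i$, this is at most $(q+\lambda)\Delta\Lambda$. □

LEMMA 4. *Let $\phi_1,\dots,\phi_s$ be i.i.d. random functions on an interval, nonincreasing and right-continuous, with values in $[0,\Lambda]$. Then*

$$\mathbf E\sup_y\left|\frac1s\sum_l\phi_l(y)-\mathbf E[\phi_1(y)]\right|\le\eta:=\frac{2\Lambda}{\sqrt s}.$$

PROOF. Take independent uniform variables $V_l$ on $[0,\Lambda]$. Then $\mathbf 1\{\phi_l(y)>V_l\}=\mathbf 1\{y<\chi_l\}$ for i.i.d. extended real variables $\chi_l$, and $\phi_l(y)/\Lambda$ is the conditional mean of this indicator. The Dvoretzky–Kiefer–Wolfowitz inequality, in Massart's form [17], states that the uniform distance between the empirical and true distribution functions of $s$ i.i.d. variables exceeds $u$ with probability at most $2e^{-2su^2}$. Integrate over $u$ and apply Jensen's inequality. □

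PROOF OF THEOREM 3. Take a uniform grid and a sample size $s$ with

$$\Delta=\frac{\varepsilon}{6(q+\lambda)},\qquad m=\left\lceil\frac{\log(6/\varepsilon)}{q\Delta}\right\rceil,\qquad s=\left\lceil(36kR/\varepsilon)^2\right\rceil .$$

We first describe the algorithm. A *run of order* $0$ is a scenario together with functions $\hat h_r$, where $\hat h_r$ is the average of $H_r$ over $s$ fresh continuations from the date of slot $r$. In this proof $\beta_r(y)$, $z_r(y)$ and $I(y)$ are defined with $\hat h_r$ in place of $h_r$.

A *run of order* $a\ge1$ is a run of order $a-1$ together with the numbers $y_1$ and $\theta$ of all the balancing steps of pass $a$. These are found as follows. At slot $r=(j,i)$, draw $s$ independent continuations beyond $t_j$ of the run of order $a-1$. On each of them, $z_r$ and $K^{a,b}_{r-1}$ can be evaluated, since by (4.2) they depend only on that run and on the numbers already found in pass $a$. Then perform the $k$ balancing steps of the slot with $f$ replaced by its sample average $\hat f$.

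The strategy draws $(a,b)$ with probability $w_{ab}$, carries out a run of order $k$ along the true scenario, and uses $\pi[y^{a,b}]$. At each date it uses only the past of the true scenario and independent random numbers.

A run of order $0$ takes at most $1+Rs$ calls. A run of order $a$, or a continuation of one, takes at most $1+Rs$ runs or continuations of order $a-1$. The total is at most $(1+Rs)^{k+1}$ calls. The number of equations is larger by at most a factor polynomial in $k$, $R$ and $s$. This gives the stated cost.

We now bound the errors. By Lemma 4 applied to $\Lambda-H_r$, we have $\mathbf E\sup_\beta|\hat h_r(\beta)-h_r(\beta)|\le\eta$. Hence $\ell_{\pi[y^{a,b}]}\le I(y^{a,b})+R\eta$. Also, for any nonrandomized adapted $\beta$, the budget $y_r=\hat h_r(\beta_r)$ satisfies $I(y)\le J(\beta)+R\eta$.

Parts (ii) and (iii) of Lemma 2 hold pathwise for the sampled steps. Given the information available before a slot is treated, its samples are independent of the actual pair $(z_r,K^{a,b}_{r-1})$ and have the same law. So, conditionally on this information and on the samples, part (i) holds with an error of at most $\sup_y|\hat f(y)-f(y)|$. By Lemma 4 this error has mean at most $\eta$.

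The indicators in (4.5) are measurable with respect to the same conditioning. The proof of Proposition 2 therefore gives $M(k,k)/k\le I(y)+kR\eta$, and hence

$$M(k,k)/k\le\ell_G+(k+1)R\eta .$$

The second identity in (4.4) holds with an error of at most $kR\eta$. So Proposition 3 holds with $I(y^{a,b})-kR\eta$ in place of $I(y^{a,b})$. Altogether, using $\gamma_k\le1/2$ and Lemma 3,

$$\ell_\pi\le\frac{\ell_G+(k+1)R\eta}{1-\gamma_k}+(k+1)R\eta\le\frac{\ell_*}{1-\gamma_k}+2(q+\lambda)\Delta\Lambda+2e^{-qT}\Lambda+6kR\eta .$$

Each of the last three terms is at most $\varepsilon\Lambda/3$. The final assertion follows from $\ell_*\le\Lambda$ and $\gamma_k\le(3k)^{-1/2}$. □

In the setting of Section 5.3, let $\zeta$ be an independent exponential time of rate $q$. For a strategy $\pi=(L,\tau)$ put $V^i_t=(X^i_t-L^i_t)^+$. Lemma 1 and the compensation formula give

$$(5.1)\qquad \ell_\pi=\sum_i\mathbf E[g_i(V^i_\zeta)]+\frac\mu q\,\mathbf P(\tau<\zeta).$$

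The next lemma compares $\pi$ with constant barriers placed at quantiles of its reserves. It involves only the marginal laws of the reserves, which is why the dimension does not enter.

LEMMA 5. *Let $0<\omega<1$. If $\mathbf P(V^i_\zeta\le d_i)\ge\omega$ for every $i$, then $\omega\,\mathbf P(\tau_d<\zeta)\le\mathbf P(\tau<\zeta)$.*

PROOF. Let $\Gamma^i_t$ be the event that $X^i_t-X^i_s>d_i$ for some $s\in(t,\zeta)$. Put $\Gamma_t=\bigcup_i\Gamma^i_t$ and $\Gamma=\bigcup_{t\ge0}\Gamma_t$. On $\Gamma^i_t\cap\{V^i_t\le d_i\}$ we have $L^i_s\ge X^i_t-d_i>X^i_s$ for some $s<\zeta$, and so $\tau<\zeta$.

Fix $h>0$. Let $F_{t,i}$ be the event that $i$ is the least index for which $\Gamma^i_t$ occurs, and that none of $\Gamma_{t+h},\Gamma_{t+2h},\dots$ occurs. This event lies in $\{\zeta>t\}$, and there it is a fixed function of $(X_{t+\cdot}-X_t,\zeta-t)$. Hence $\mathbf P(F_{t,i}|\mathcal F_t)=e^{-qt}\mathbf P(F_{0,i})$.

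For $u\in[0,h)$, the events $F_{u+jh,i}$, with $j\ge0$ and $i\le n$, partition $\Gamma^{u,h}:=\bigcup_j\Gamma_{u+jh}$. Therefore

$$\mathbf P(\tau<\zeta,\Gamma)\ge\sum_i\mathbf P(F_{0,i})\sum_{j\ge0}e^{-q(u+jh)}\,\mathbf P(V^i_{u+jh}\le d_i).$$

Averaging over $u$ yields

$$\mathbf P(\tau<\zeta,\Gamma)\ge\sum_i\frac{\mathbf P(F_{0,i})}{qh}\,\mathbf P(V^i_\zeta\le d_i)\ge\omega\sum_i\frac{\mathbf P(F_{0,i})}{qh}=\frac\omega h\int_0^h\mathbf P(\Gamma^{u,h})\,du .$$

On $\Gamma$, the set of $t$ for which $\Gamma_t$ occurs contains an interval, because $X$ is right-continuous. Letting $h\to0$ gives $\mathbf P(\tau<\zeta,\Gamma)\ge\omega\,\mathbf P(\Gamma)$.

On $\{\tau_d<\zeta\}\setminus\Gamma$, some $X^i$ is itself negative before $\zeta$, so again $\tau<\zeta$. Adding the two contributions proves the lemma. □

PROOF OF THEOREM 4. Under $\pi_d$ we have $V^i_t\le d_i$ for all but countably many $t$. So (5.1) gives $\ell_{\pi_d}\le Q(d)$.

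For the last inequality we average over quantiles, a rounding device familiar from facility location [19]. Given $\pi$, let $d_i(\omega)$ be the lower $\omega$-quantile of $V^i_\zeta$. Then $\int_0^1g_i(d_i(\omega))\,d\omega=\mathbf E[g_i(V^i_\zeta)]$. By Lemma 5 and (5.1),

$$(1-e^{-1})\inf_dQ(d)\le\int_{1/e}^1Q(d(\omega))\,d\omega\le\sum_i\mathbf E[g_i(V^i_\zeta)]+\frac\mu q\,\mathbf P(\tau<\zeta)\int_{1/e}^1\frac{d\omega}\omega=\ell_\pi .$$

Take the infimum over $\pi$. □

**6. Examples.** In both examples $\delta=\infty$, so that $g_i(u)=u$.

6.1. *Spectrally negative lines.* In the setting of Section 5.3, let each $X^i$ be spectrally negative and not monotone, with unbounded variation or an absolutely continuous Lévy measure. Let $W_i$ be its $q$-scale function. By formula (3.10) of [2], under a barrier $d_i>0$ the ruin time of line $i$ has Laplace transform at $q$ equal to

$$\varphi_i(d_i)=1+q\int_0^{x_i\wedge d_i}W_i(u)\,du-q\,W_i(x_i\wedge d_i)\frac{W_i(d_i)}{W_i'(d_i)} .$$

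The time $\tau_d$ is the least of these ruin times, and $Q(d)$ is the limit of $Q(d')$ as $d'\downarrow d$. Whatever the dependence between the lines, Theorem 4 gives

$$\Bigl(1-\frac1e\Bigr)\inf_{d>0}\Bigl\{|d|+\frac\mu q\max_i\varphi_i(d_i)\Bigr\}\le|x|+\frac\mu q-v_*\le\inf_{d>0}\Bigl\{|d|+\frac\mu q\sum_i\varphi_i(d_i)\Bigr\}.$$

6.2. *Two lines with a common shock.* The ratio $\inf_d\ell_{\pi_d}/\ell_*$ has no universal bound below $4/3$. Take $q=1$, independent Poisson processes $N$ and $N'$ of rates $\lambda$ and $1$, and

$$X^1_t=1+\frac{2t}\lambda-N_t,\qquad X^2_t=\lambda(N'_t-N_t).$$

We let $\lambda\to0$, so that $\mu\lambda\to2$.

If $d_1<1$, the first shock causes ruin, and $\ell_{\pi_d}\ge\mu\lambda/(1+\lambda)\to2$. If $d_1\ge1$, line 1 holds at least one unit until the first shock, and line 2 is ruined if that shock precedes the first jump time $\rho$ of $N'$. Then $\ell_{\pi_d}\ge1/(1+\lambda)+\mu\lambda/(2+\lambda)\to2$.

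Now let line 2 pay nothing, and let line 1 use the barrier $0$ before $\rho$ and the barrier $1$ afterward. The holding cost is at most $1/2+\lambda$. Ruin before $\zeta$ requires a shock before $\zeta\wedge(\rho+\lambda/2)$ or two shocks before $\zeta$, which has probability at most $\lambda/2+2\lambda^2$. By (5.1), $\limsup_{\lambda\to0}\ell_*\le3/2$.

The best universal ratio for constant barriers thus lies between $4/3$ and $e/(e-1)$. Its exact value remains open.

## REFERENCES

[1] ALBRECHER, H., AZCUE, P. and MULER, N. (2017). Optimal dividend strategies for two collaborating insurance companies. *Adv. in Appl. Probab.* **49** 515–548.

[2] AVRAM, F., PALMOWSKI, Z. and PISTORIUS, M. R. (2007). On the optimal dividend problem for a spectrally negative Lévy process. *Ann. Appl. Probab.* **17** 156–180.

[3] AVRAM, F., PALMOWSKI, Z. and PISTORIUS, M. R. (2015). On Gerber–Shiu functions and optimal dividend distribution for a Lévy risk process in the presence of a penalty function. *Ann. Appl. Probab.* **25** 1868–1935.

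[4] AZCUE, P. and MULER, N. (2005). Optimal reinsurance and dividend distribution policies in the Cramér–Lundberg model. *Math. Finance* **15** 261–308.

[5] AZCUE, P. and MULER, N. (2018). A multidimensional problem of optimal dividends with irreversible switching: A convergent numerical scheme. arXiv:1804.02547.

[6] AZCUE, P., MULER, N. and PALMOWSKI, Z. (2019). Optimal dividend payments for a two-dimensional insurance risk process. *Eur. Actuar. J.* **9** 241–272.

[7] CZARNA, I. and PALMOWSKI, Z. (2011). De Finetti's dividend problem and impulse control for a two-dimensional insurance risk process. *Stoch. Models* **27** 220–250.

[8] DE FINETTI, B. (1957). Su un'impostazione alternativa della teoria collettiva del rischio. *Trans. XVth Internat. Congress Actuaries* **2** 433–443.

[9] DICKSON, D. C. M. and WATERS, H. R. (2004). Some optimal dividends problems. *ASTIN Bull.* **34** 49–74.

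[10] GERBER, H. U. (1969). Entscheidungskriterien für den zusammengesetzten Poisson-Prozess. *Mitt. Verein. Schweiz. Versicherungsmath.* **69** 185–228.

[11] GOLDBERG, D. A. and CHEN, Y. (2018). Polynomial time algorithm for optimal stopping with fixed accuracy. arXiv:1807.02227.

[12] KAPRALOV, M. (2013). Better bounds for matchings in the streaming model. In *Proc. SODA 2013*. arXiv:1206.2269.

[13] KEARNS, M., MANSOUR, Y. and NG, A. Y. (2002). A sparse sampling algorithm for near-optimal planning in large Markov decision processes. *Machine Learning* **49** 193–208.

[14] LEVI, R., PÁL, M., ROUNDY, R. O. and SHMOYS, D. B. (2007). Approximation algorithms for stochastic inventory control models. *Math. Oper. Res.* **32** 284–302.

[15] LOEFFEN, R. L. (2008). On optimality of the barrier strategy in de Finetti's dividend problem for spectrally negative Lévy processes. *Ann. Appl. Probab.* **18** 1669–1680.

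[16] LOEFFEN, R. L. and RENAUD, J.-F. (2010). De Finetti's optimal dividends problem with an affine penalty function at ruin. *Insurance Math. Econom.* **46** 98–108.

[17] MASSART, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18** 1269–1283.

[18] MIAO, L. (2026). When are dividend barriers optimal? A distributional characterization in renewal risk models. arXiv:2611.00827.

[19] SHMOYS, D. B., TARDOS, É. and AARDAL, K. (1997). Approximation algorithms for facility location problems. In *Proc. STOC 1997* 265–274.

[20] WANG, Y. and WONG, S. C. (2015). Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm. In *Proc. ICALP 2015*.
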